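\documentclass[11pt,reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\La}{\Lambda^\alpha}
\newcommand{\ninf}[1]{\lVert #1\rVert_{L^\infty}}
\newcommand{\rlo}{\underline\rho}
\newcommand{\rhi}{\overline\rho}

\title[A short proof for supercritical Euler-alignment]{A short proof of global regularity for the unidirectional Euler-alignment system with supercritical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
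We give a short proof of a theorem of Tan and Xue: in every dimension, the periodic unidirectional Euler--alignment system with dissipation of order $0<\alpha<1$ has global classical solutions for large non-vacuum Sobolev data, and these solutions flock exponentially fast. The key is to work with the time integral of the mass flux. Its gradient solves a drift--diffusion equation whose forcing is controlled pointwise. Beyond the local theory, the proof rests on maximum principles alone. It needs no commutator estimate, no $L^p$ theory and no Moser iteration.
\end{abstract}

\maketitle

\section{Introduction}

The Euler--alignment system describes a continuum of agents obeying the Cucker--Smale rule \cite{CS}, under which each velocity relaxes toward the surrounding ones. For a density $\rho$, a velocity $\mathbf u$ and a communication kernel $K\geq0$, it reads
\[
 \partial_t\rho+\nabla\cdot(\rho\mathbf u)=0,
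 \qquad
 \partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u
 =\int_{\R^d}K(x-y)\bigl(\mathbf u(y)-\mathbf u(x)\bigr)\rho(y)\dd y.
\]
When $K$ is bounded, smoothness persists only under threshold conditions on the data \cite{TT}. We take $K(z)=c_{d,\alpha}|z|^{-d-\alpha}$, the kernel of $\La=(-\Delta)^{\alpha/2}$, so that alignment acts as a diffusion weighted by the density. On the one-dimensional torus, all smooth non-vacuum solutions are then global for every $0<\alpha<2$ \cite{DKRT,ST1,ST3}. The reason is that $\partial_xu-\La\rho$ solves the same continuity equation as $\rho$.

In higher dimensions this law fails in general, but it survives for the unidirectional flows $\mathbf u=(u,0,\dots,0)$ studied by Lear and Shvydkoy \cite{LS}. These solve
\begin{equation}\label{eq:main}
 \begin{cases}
  \,\partial_t\rho+\partial_1(\rho u)=0,\\
  \,\partial_tu+u\partial_1u=-\La(\rho u)+u\La\rho,
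 \end{cases}
\end{equation}
on $\T^d$, and the conserved quantity is $G=\partial_1u-\La\rho$. It ties $\partial_1u$ to the density, but does not involve the transverse derivatives of $u$.

Global regularity for \eqref{eq:main} was proved in \cite{LS} for $1<\alpha<2$. At $\alpha=1$ it is due to Lear \cite{Lear} when $G\equiv0$, and to Li, Miao, Tan and Xue \cite{LMTX} in general. For $0<\alpha<1$, it was shown in \cite{LMTX} that a bound on $u$ in $C^\sigma$ with $\sigma>1-\alpha$ prevents blowup. Tan and Xue \cite{TX} recently settled this supercritical range without any such assumption. Their proof is built on the equation
\begin{equation}\label{eq:TX}
 \partial_t\Gamma+u\partial_1\Gamma+\rho\La\Gamma=-[\nabla\Lambda^{-\alpha},u]G,
 \qquad \Gamma=\nabla\Lambda^{-\alpha}u.
\end{equation}
The commutator blocks the maximum principle. To bound $\Gamma$, they combine a periodic endpoint Kato--Ponce inequality with $L^p$ estimates, Moser iteration and Duhamel's formula. They then propagate two coupled logarithmic moduli of continuity, which calls for a second estimate of the commutator.

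\bigskip
The purpose of this paper is to prove their result by an elementary argument in which no such commutator appears.

\begin{theorem}[{Tan--Xue \cite[Theorem~1.1]{TX}}]\label{thm:main}
Let $d\geq1$, $0<\alpha<1$, and $m\in\N$ with $m>d/2+1$. For all data
\begin{equation}\label{eq:data}
 (\rho_0,u_0)\in H^{m+\alpha}(\T^d)\times H^{m+1}(\T^d),\qquad \inf\rho_0>0,
\end{equation}
the system \eqref{eq:main} has a unique global classical solution with
\begin{equation}\label{eq:class}
 \rho\in C_{\mathrm w}\bigl([0,\infty);H^{m+\alpha}\bigr),\qquad
 u\in C_{\mathrm w}\bigl([0,\infty);H^{m+1}\bigr)\cap
 L^2_{\mathrm{loc}}\bigl([0,\infty);\dot H^{m+1+\alpha/2}\bigr).
\end{equation}
Put $\bar u=\int_{\T^d}\rho_0u_0\dd x\big/\int_{\T^d}\rho_0\dd x$. There are a positive $\rho_\infty\in W^{1,\infty}(\T^d)$ with the mass of $\rho_0$, and constants $C,\kappa>0$ determined by $d$, $\alpha$ and the data, such that for all $t\geq0$,
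\begin{equation}\label{eq:flock}
 \ninf{\rho(\cdot,t)-\rho_\infty(\cdot-\bar ute_1)}
 +\lVert u(\cdot,t)-\bar u\rVert_{W^{1,\infty}}\leq Ce^{-\kappa t}.
\end{equation}
\end{theorem}

We now explain the idea. In the frame where $\bar u=0$, introduce the \emph{flux potential} $\phi$ and a remainder $\psi$ by
\begin{equation}\label{eq:potentials}
 \phi(x,t):=-\int_0^t(\rho u)(x,s)\dd s,\qquad \psi:=u-\La\phi.
\end{equation}
With $D_t=\partial_t+u\partial_1$, a short computation gives
\[
 D_t\nabla\phi=-\rho\nabla u+O(|u|),\qquad D_t\nabla\psi=-G\nabla u+O(|u|).
\]
The ratio $F=G/\rho$ is constant along trajectories, so $\nabla u$ cancels from the equation for $\nabla\psi-F\nabla\phi$. Since $u$ decays exponentially, this combination stays bounded. Hence
\[
 \nabla u=\La\nabla\phi+F\nabla\phi+O(1),
\]
which extends the relation $\partial_1u=\La\rho+F\rho$ to all directions. In place of \eqref{eq:TX} we obtain
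\[
 D_t\nabla\phi+\rho\La\nabla\phi=-\rho F\nabla\phi+O(1).
\]

Three maximum principles finish the proof. The first bounds $\nabla\phi$, which places $u$ in the critical space $C^{1-\alpha}$. The second compares two points and bounds $\nabla\phi$ in $C^\beta$ for a small $\beta>0$. The problem is then subcritical, and the third bounds $\nabla\rho$ and $\nabla u$.

The plan of estimating a potential gradient that scales like $\rho$ is taken from \cite{TX}; the two unknowns are related by $\Gamma=\nabla\phi+\nabla\Lambda^{-\alpha}\psi$. Primitives of $\rho$ and $G$ were used in one dimension in \cite{DKRT,LT}, and the cumulative mass was used for unidirectional weak solutions with integrable kernels in \cite{AL}. What we add is the choice \eqref{eq:potentials} and the pointwise cancellation in $\nabla\psi-F\nabla\phi$.

The remaining techniques are known, and we prove what we use. The H\"older bound is a variant of Silvestre's theorem \cite{Sil}, whose relevance here was noted in \cite{LMTX}. We derive it by doubling variables as in \cite{IL,KNV}, with a small exponent as in \cite{CTV}. The last step is a form of the regularity criterion of \cite{LMTX}, which we obtain by pointwise gradient estimates in the manner of \cite{CV,ST3,LS}.

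\bigskip
Section~\ref{sec:prelim} recalls the local theory, which is the only result we quote, and the basic bounds. Section~\ref{sec:flux} treats the flux potential, and Section~\ref{sec:lip} establishes the Lipschitz estimates. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:global}.

\subsection*{Notations}
Functions on $\T^d=(\R/2\pi\Z)^d$ are regarded as periodic functions on $\R^d$. Integrals with no stated domain are over $\R^d$, and $C_{\mathrm w}$ stands for weak continuity in time. We write
\[
 \delta_zg(x)=g(x+z)-g(x),\qquad
 \omega_g(r)=\sup_{|z|\leq r}\ninf{\delta_zg},\qquad
 [g]_\theta=\sup_{z\neq0}\frac{\ninf{\delta_zg}}{|z|^\theta}\quad(0\leq\theta<1).
\]
Thus $\La g=-\int K(z)\delta_zg\dd z$, and the integral converges absolutely if $g\in C^\gamma$ with $\gamma>\alpha$. Constants $C$ depend only on $d$, $\alpha$ and the data. In particular, they are independent of time and of the scale $r$.

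\section{Preliminaries}\label{sec:prelim}

\subsection{Local well-posedness theory}
We start from \cite[Theorem~1.1]{LS}, in the form stated in \cite[Theorem~2.1]{LMTX}.

\begin{proposition}\label{prop:LWP}
For data satisfying \eqref{eq:data}, the system \eqref{eq:main} has a unique classical solution with $\rho>0$ on a maximal interval $[0,T_*)$, in the class \eqref{eq:class} with $[0,T_*)$ in place of $[0,\infty)$. If $T_*<\infty$, then $\ninf{\nabla\rho(t)}+\ninf{\nabla u(t)}$ is unbounded on $[0,T_*)$.
\end{proposition}

All estimates below concern this solution on $[0,T_*)$. Fix $\gamma\in(\alpha,1)$ with $1+\gamma<m+\alpha-d/2$. By compact Sobolev embedding, $\rho\in C_tC_x^{1+\gamma}$ and $u\in C_tC_x^2$. Note that $\La$ maps $C^{1+\gamma}$ boundedly into $C^1$.

Mass and momentum are conserved, the latter because $\La$ is symmetric. The pair $(\rho,u-\bar u)(x+\bar ute_1,t)$ again solves \eqref{eq:main}. We may therefore assume throughout that
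\begin{equation}\label{eq:frame}
 \bar u=0,\qquad\text{so that}\qquad \int_{\T^d}\rho u\dd x=0.
\end{equation}

Let $D_t$ be the derivative along the trajectories $\dot X=u(X,t)e_1$. If $g$ and $D_tg$ belong to $C_tC^1_x$, differentiating $g(X(t),t)$ with respect to $X(0)$ shows that
\begin{equation}\label{eq:rule}
 D_t\nabla g=\nabla D_tg-(\partial_1g)\nabla u.
\end{equation}
We also use the following standard fact. If $w_1,\dots,w_n$ and their derivatives $D_tw_j$ are continuous, then $W(t)=\max_{j,x}w_j(x,t)$ is locally Lipschitz, and for a.e.\ $t$ we have $W'(t)=D_tw_j(x,t)$ at every maximizing pair $(j,x)$. Indeed, $W-w_j$ is nonnegative along the trajectory through $(x,t)$ and vanishes at time $t$. Differential inequalities for maxima are meant in this a.e.\ sense.

\subsection{A nonlinear maximum principle}
The next lemma is a version of the lower bound of Constantin and Vicol \cite{CV}. Fix an even $\eta\in C_c^\infty(B_1)$ with $\eta\geq0$ and $\int\eta=1$. Set $\eta_r=r^{-d}\eta(\cdot/r)$, $c_0=c_{d,\alpha}/\ninf\eta$ and $C_0=\lVert\nabla\eta\rVert_{L^1}$.

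\begin{lemma}\label{lem:NMP}
Let $w\in C^\gamma(\T^d)$ attain its maximum at $x$, and let $0<r\leq1$. Then
\[
 \La w(x)\geq c_0r^{-\alpha}\bigl(w(x)-\eta_r*w(x)\bigr)\geq0.
\]
If $w=\pm\partial_kg$, then $|\eta_r*w|\leq C_0r^{-1}\omega_g(r)$.
\end{lemma}

\begin{proof}
The first claim follows from $\delta_zw(x)\leq0$ and $K\geq c_0r^{-\alpha}\eta_r$. The second follows from the identity $\eta_r*\partial_kg=-\int\partial_k\eta_r(z)\,\delta_zg\dd z$.
\end{proof}

\subsection{A priori bounds}
With $G=\partial_1u-\La\rho$, the velocity equation takes the two forms
\begin{equation}\label{eq:u}
 \partial_tu=-\La(\rho u)-uG,\qquad D_tu=\int K(z)\rho(x+z)\,\delta_zu\dd z.
\end{equation}
The first form and the continuity equation give $\partial_tG+\partial_1(uG)=0$. Hence $F:=G/\rho\in C_tC_x^1$ satisfies
\begin{equation}\label{eq:F}
 D_tF=0,\qquad D_t\rho=-\rho\,\partial_1u=-\rho(\La\rho+F\rho).
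\end{equation}
In particular, $F_*:=\ninf{F(t)}$ is independent of $t$. Fix $r_0\in(0,1]$ with $c_0r_0^{-\alpha}\geq F_*+1$.

The following bounds are known \cite{TT,DKRT,ST2,LMTX}. We include the short proof.

\begin{lemma}\label{lem:basic}
There are positive constants $\rlo,\rhi,\kappa$, determined by $d$, $\alpha$ and the data, such that
\[
 \rlo\leq\rho\leq\rhi,\qquad \ninf{u(t)}\leq\ninf{u_0}e^{-\kappa t}.
\]
\end{lemma}

\begin{proof}
Let $k_0>0$ be the infimum of $K$ on $[-\pi,\pi]^d$, and let $\kappa=k_0\int_{\T^d}\rho_0\dd x$. At a maximum point $x$ of $w=\pm u$, \eqref{eq:u} and \eqref{eq:frame} give
\[
 D_tw\leq k_0\int_{\T^d}\rho(y)\bigl(w(y)-w(x)\bigr)\dd y=-\kappa w.
\]
At a minimum point of $\rho$ we have in the same way $-\La\rho\geq\kappa-(2\pi)^dk_0\rho$, so $D_t\rho\geq\rho(\kappa-C\rho)$. Finally, $\eta_{r_0}*\rho\leq C$ by conservation of mass. At a maximum point of $\rho$, Lemma~\ref{lem:NMP} therefore gives $\La\rho\geq(F_*+1)\rho-C$, so $D_t\rho\leq\rho(C-\rho)$. These three inequalities imply the stated bounds.
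\end{proof}

\section{A priori bounds for the flux potential}\label{sec:flux}

Define $\phi$ and $\psi$ by \eqref{eq:potentials}. Then $\phi\in C^1_tC_x^{1+\gamma}$ and $\psi\in C_tC_x^1$. Moreover, $\phi(\cdot,0)=0$, and $\ninf{\phi(t)}\leq C$ by Lemma~\ref{lem:basic}. The aim of this section is a uniform H\"older bound for $\nabla\phi$.

\subsection{The flux-potential equation}
By the continuity equation and the first form in \eqref{eq:u},
\begin{equation}\label{eq:first}
 \partial_t\phi=-\rho u,\quad \partial_1\phi=\rho-\rho_0,
 \qquad
 \partial_t\psi=-Gu,\quad \partial_1\psi=G+\La\rho_0.
\end{equation}
Thus $D_t\phi=-u\rho_0$ and $D_t\psi=u\La\rho_0$. Applying \eqref{eq:rule} to $\phi$, $\psi$ and $F$, we find
\begin{equation}\label{eq:three}
 \begin{aligned}
 D_t\nabla\phi&=-\rho\nabla u-u\nabla\rho_0,\\
 D_t\nabla\psi&=-F\rho\nabla u+u\nabla\La\rho_0,\\
 D_t\nabla F&=-H\rho\nabla u,\qquad\text{where } H:=\partial_1F/\rho.
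 \end{aligned}
\end{equation}
Since $\nabla u=\La\nabla\phi+\nabla\psi$, the first line can be written as
\begin{equation}\label{eq:DD}
 D_t\nabla\phi+\rho\La\nabla\phi=f,\qquad f:=-\rho\nabla\psi-u\nabla\rho_0.
\end{equation}
The next lemma is the key cancellation.

\begin{lemma}\label{lem:cancel}
We have $|H|+|\nabla\psi-F\nabla\phi|+|\nabla F-H\nabla\phi|\leq C$.
\end{lemma}

\begin{proof}
The last line of \eqref{eq:three} gives $D_t\partial_1F=-\partial_1F\,\partial_1u$. Together with \eqref{eq:F}, this shows that $D_tH=0$, so $H$ is bounded. As $F$ and $H$ are constant along trajectories, \eqref{eq:three} yields
\[
 D_t(\nabla\psi-F\nabla\phi)=u\,(\nabla\La\rho_0+F\nabla\rho_0),
 \qquad
 D_t(\nabla F-H\nabla\phi)=uH\nabla\rho_0.
\]
By Lemma~\ref{lem:basic}, both right-hand sides are bounded by $Ce^{-\kappa t}$. Integrate in time, starting from the bounded initial values $\nabla u_0$ and $\nabla F(\cdot,0)$.
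\end{proof}

\subsection{The \texorpdfstring{$L^\infty$}{L-infinity} bound}

\begin{proposition}\label{prop:Linfty}
We have $|\nabla\phi|+|\nabla\psi|+|\nabla F|+|f|\leq C$.
\end{proposition}

\begin{proof}
Let $W(t)=\max_k\ninf{\partial_k\phi(t)}$, and consider a point where some $w=\pm\partial_k\phi$ equals $W$. There $|f_k|\leq\rho F_*W+C$ by Lemma~\ref{lem:cancel}. Since $\phi$ is bounded, Lemma~\ref{lem:NMP} with $r=r_0$ gives $\La w\geq(F_*+1)W-C$ at the same point. Hence \eqref{eq:DD} implies $W'\leq-\rlo W+C$, and so $W\leq C$. The other three bounds follow from Lemma~\ref{lem:cancel} and the definition of $f$.
\end{proof}

Bounds on $\nabla\phi$ pass to the velocity as follows.

\begin{lemma}\label{lem:velocity}
For $0\leq\theta<\alpha$ and $0<r\leq1$, we have
$\omega_u(r)\leq C_\theta\bigl(1+[\nabla\phi]_\theta\bigr)r^{1-\alpha+\theta}$.
\end{lemma}

\begin{proof}
The second difference $\delta_h\delta_z\phi(x)=\int_0^1z\cdot\delta_h\nabla\phi(x+sz)\dd s$ is symmetric in $h$ and $z$. Since $u=\La\phi+\psi$ and $|\nabla\psi|\leq C$, it follows that
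\[
 |\delta_hu|\leq[\nabla\phi]_\theta\int K(z)\min\bigl\{|z||h|^\theta,\,|h||z|^\theta\bigr\}\dd z+C|h|.
\]
The integral converges because $\theta<\alpha<1$. By scaling, it is a constant multiple of $|h|^{1-\alpha+\theta}$.
\end{proof}

Taking $\theta=0$, we obtain a constant $N$, independent of time, such that
\begin{equation}\label{eq:critical}
 \omega_u(r)\leq Nr^{1-\alpha},\qquad 0<r\leq1.
\end{equation}

\subsection{The H\"older bound}

\begin{proposition}\label{prop:Holder}
There is $\beta\in(0,\alpha/2]$, determined by $d$, $\alpha$ and the data, such that $[\nabla\phi(t)]_\beta\leq C$.
\end{proposition}

\begin{proof}
Let $v=\partial_k\phi$. We show that $[v(t)]_\beta<M$ for all $t$, where $\beta\in(0,\alpha/2]$ and $M>2\sup|v|$ will be chosen at the end. The seminorm is continuous in $t$ and vanishes at $t=0$. Suppose that it first equals $M$ at time $t_1$. Since $v(t_1)$ is periodic and lies in $C^\gamma$ with $\gamma>\beta$, the supremum is attained. Thus there are $x,y\in\R^d$ such that, at time $t_1$,
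\[
 v(x)-v(y)=M\xi^\beta,\qquad \xi:=|x-y|>0.
\]
Our lower bound on $M$ forces $\xi\leq1$.

Let $X$ and $Y$ be the trajectories through $x$ and $y$ at time $t_1$. The function $v(X,t)-v(Y,t)-M|X-Y|^\beta$ is nonpositive for $t\leq t_1$ and vanishes at $t_1$, so its derivative there is nonnegative. By \eqref{eq:DD} and \eqref{eq:critical}, this gives
\begin{equation}\label{eq:contact}
 \rho(x)\La v(x)-\rho(y)\La v(y)\leq2\sup|f|+\beta NM\xi^{\beta-\alpha}.
\end{equation}

To bound the left-hand side from below, consider the nonnegative functions
\[
 P(z)=M|z-y|^\beta-\bigl(v(z)-v(y)\bigr),\qquad
 Q(z)=M|z-x|^\beta-\bigl(v(x)-v(z)\bigr).
\]
They satisfy
\[
 v(x)-v(z)=P(z)-M\bigl(|z-y|^\beta-\xi^\beta\bigr),\qquad
 v(z)-v(y)=Q(z)-M\bigl(|z-x|^\beta-\xi^\beta\bigr).
\]
Integrate these identities against $K(z-x)$ and $K(z-y)$, respectively. After a rotation and a rescaling of the last terms, we get
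\begin{equation}\label{eq:onepoint}
 \begin{aligned}
 \La v(x)&\geq\int K(z-x)P(z)\dd z-\varepsilon(\beta)M\xi^{\beta-\alpha},\\
 -\La v(y)&\geq\int K(z-y)Q(z)\dd z-\varepsilon(\beta)M\xi^{\beta-\alpha},
 \end{aligned}
\end{equation}
where
\[
 \varepsilon(\beta):=\int K(z)\bigl||e_1+z|^\beta-1\bigr|\dd z.
\]
The integrand is increasing in $\beta$, and it is integrable for $\beta=\alpha/2$ because $\alpha<1$. By dominated convergence, $\varepsilon(\beta)\to0$ as $\beta\to0$.

On the annulus $2\xi\leq|z-x|\leq3\xi$ we have $\xi\leq|z-y|\leq4\xi$. There, both kernels in \eqref{eq:onepoint} are at least $c_{d,\alpha}(4\xi)^{-d-\alpha}$, and
\[
 P(z)+Q(z)=M\bigl(|z-x|^\beta+|z-y|^\beta-\xi^\beta\bigr)\geq M\xi^\beta.
\]
The two nonnegative integrals in \eqref{eq:onepoint} therefore add up to at least $c_1M\xi^{\beta-\alpha}$, where $c_1>0$ depends only on $d$ and $\alpha$. Inserting this into \eqref{eq:contact}, we arrive at
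\[
 \bigl(c_1\rlo-2\rhi\,\varepsilon(\beta)-\beta N\bigr)M\xi^{\beta-\alpha}\leq2\sup|f|.
\]
Choose $\beta$ so small that the bracket is at least $c_1\rlo/2$, and then choose $M>4\sup|f|/(c_1\rlo)$. Since $\xi^{\beta-\alpha}\geq1$, this is a contradiction. By Proposition~\ref{prop:Linfty}, both choices depend only on $d$, $\alpha$ and the data.
\end{proof}

We keep this $\beta$ from now on. The identity $\rho=\rho_0+\partial_1\phi$ and Lemma~\ref{lem:velocity} with $\theta=\beta$ give
\begin{equation}\label{eq:subcritical}
 [\rho(t)]_\beta\leq C,\qquad \omega_u(r)\leq Cr^{1-\alpha+\beta}\quad(0<r\leq1).
\end{equation}

\section{Propagation of the Lipschitz bounds}\label{sec:lip}

In this section we estimate
\[
 R(t):=\max_k\ninf{\partial_k\rho(t)},\qquad U(t):=\max_k\ninf{\partial_ku(t)}.
\]
We derive a differential inequality for each, valid at every scale $0<r\leq1$, and then choose $r$ small. Put $c_2=c_0\rlo$.

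\subsection{Evolution of the density gradient}
Apply \eqref{eq:rule} to $D_t\rho=-\rho\,\partial_1u$ and use $\partial_1u=\La\rho+F\rho$. This gives
\[
 D_t\partial_k\rho+\rho\La\partial_k\rho
 =-\partial_k\rho\,\partial_1u-\partial_1\rho\,\partial_ku-\rho F\partial_k\rho-\rho^2\partial_kF.
\]
By Proposition~\ref{prop:Linfty}, the right-hand side is at most $2UR+CR+C$ in absolute value. At a point where $\pm\partial_k\rho=R$, Lemma~\ref{lem:NMP} then yields
\begin{equation}\label{eq:R}
 R'\leq(2U+C)R+C-c_2r^{-\alpha}\bigl(R-C_0r^{-1}\omega_\rho(r)\bigr).
\end{equation}

\subsection{Evolution of the velocity gradient}
Applying \eqref{eq:rule} to the second form in \eqref{eq:u}, we obtain
\[
 D_t\partial_ku=\int K(z)\rho(x+z)\,\delta_z\partial_ku\dd z-\partial_1u\,\partial_ku+I,
 \qquad I:=\int K(z)\,\delta_zu\;\partial_k\rho(x+z)\dd z.
\]
In $I$, write $\partial_k\rho(x+z)=\partial_{z_k}\delta_z\rho(x)$ and integrate by parts. The boundary term on $|z|=s$ is $O(s^{1-\alpha})$ as $s\to0$ and $O(s^{-1-\alpha})$ as $s\to\infty$, so
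\[
 I=-\int\bigl(\partial_kK(z)\,\delta_zu+K(z)\,\partial_ku(x+z)\bigr)\,\delta_z\rho\dd z.
\]
We have $|\nabla K(z)|\leq CK(z)/|z|$ and $|\delta_zu|\leq CU|z|$. Splitting at $|z|=r$ and using \eqref{eq:subcritical}, we find
\[
 |I|\leq CU\int K(z)\min\bigl\{R|z|,|z|^\beta\bigr\}\dd z
 \leq CU\bigl(r^{1-\alpha}R+r^{\beta-\alpha}\bigr).
\]
At a point where $w=\pm\partial_ku$ equals $U$, we have $\delta_zw\leq0$, and hence $\int K(z)\rho(x+z)\delta_zw\dd z\leq-\rlo\La w$. Lemma~\ref{lem:NMP} now gives
\begin{equation}\label{eq:U}
 U'\leq C\bigl(U+r^{1-\alpha}R+r^{\beta-\alpha}\bigr)U
 -c_2r^{-\alpha}\bigl(U-C_0r^{-1}\omega_u(r)\bigr).
\end{equation}

\subsection{Closing the estimates}

\begin{proposition}\label{prop:Lip}
We have $R(t)\leq C$ and $U(t)\leq Ce^{-\kappa t}$.
\end{proposition}

\begin{proof}
By \eqref{eq:subcritical}, we can fix $L\geq\max\{1,R(0),U(0)\}$ such that, for all $t$ and all $0<r\leq1$,
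\begin{equation}\label{eq:L}
 C_0r^{-1}\omega_\rho(r)\leq\tfrac12Lr^{\beta-1},\qquad
 C_0r^{-1}\omega_u(r)\leq\tfrac12Lr^{\beta-\alpha}.
\end{equation}
Consider the locally Lipschitz function
\[
 Z(t):=\max\bigl\{r^{1-\beta}R(t),\;r^{\alpha-\beta}U(t)\bigr\},
\]
which satisfies $Z(0)\leq L$. At a time when $L<Z<2L$, both $U$ and $r^{1-\alpha}R$ are at most $2Lr^{\beta-\alpha}$. If $Z=r^{1-\beta}R$, then $R>Lr^{\beta-1}\geq1$, and by \eqref{eq:L} the last bracket in \eqref{eq:R} is at least $R/2$. If $Z=r^{\alpha-\beta}U$, the last bracket in \eqref{eq:U} is likewise at least $U/2$. In either case,
\[
 Z'\leq r^{-\alpha}\bigl(Cr^\beta-\tfrac12c_2\bigr)Z
 \qquad\text{for a.e.\ $t$ with } L<Z(t)<2L.
\]
Fix $r$ so small that the right-hand side is negative. Then $Z$ never exceeds $L$, and therefore $R+U\leq C$.

For the decay, return to \eqref{eq:U} with $r$ free again. Using $R+U\leq C$ and $\omega_u(r)\leq2\ninf u$, we get
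\[
 U'\leq r^{-\alpha}\bigl(Cr^\beta-c_2\bigr)U+Cr^{-1-\alpha}e^{-\kappa t}.
\]
Choose $r$ so that the coefficient of $U$ is at most $-2\kappa$. Gr\"onwall's inequality gives $U\leq Ce^{-\kappa t}$.
\end{proof}

\section{Global regularity and asymptotic alignment}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:Lip} bounds $\nabla\rho$ and $\nabla u$ uniformly on $[0,T_*)$. By Proposition~\ref{prop:LWP}, $T_*=\infty$, and the solution is the unique one in the class \eqref{eq:class}.

In the frame \eqref{eq:frame}, Lemma~\ref{lem:basic} and Proposition~\ref{prop:Lip} give $\lVert u(t)\rVert_{W^{1,\infty}}\leq Ce^{-\kappa t}$. They also give
\[
 \ninf{\partial_t\rho(t)}\leq\ninf{u(t)}R(t)+\rhi\,U(t)\leq Ce^{-\kappa t}.
\]
Consequently $\rho_\infty:=\rho_0+\int_0^\infty\partial_t\rho\dd t$ is well defined, and $\ninf{\rho(t)-\rho_\infty}\leq Ce^{-\kappa t}$. As a uniform limit of the densities $\rho(t)$, it has their mass, their lower bound $\rlo$ and their common Lipschitz bound. Undoing the Galilean change of variables yields \eqref{eq:flock}.
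\end{proof}

The value of $\kappa$ played no role after Lemma~\ref{lem:basic}. Thus \eqref{eq:flock} holds with every rate $\kappa>0$ for which $\ninf{u(t)-\bar u}=O(e^{-\kappa t})$, including the rate used in \cite{TX}.

\end{document}
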